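\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spin}{Spin}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\tth}{\tilde\theta}
\newcommand{\vth}{\vartheta}
\newcommand{\rep}[1]{\mathbf{#1}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{Finite Mass Terms for Three Dimensional\\
Super Yang-Mills Theory on Mini-Twistor Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a mini-twistor action for $D=3$, $N=8$ super Yang-Mills
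theory in which all $36$ fermion mass terms take arbitrary finite
values. The action consists of a Chern-Simons term and a chiral
determinant on curves, and the masses enter only through the background.
The $\Spin(7)$-singlet mass comes from a new nilpotent deformation of
the fiber coordinate of $T\CP^1$. For general masses the background is
neither integrable nor volume preserving, and both defects are cancelled
by the gauge anomaly of the determinant. We show that the action is
classically equivalent to a $\Spin(7)$-covariant massive Lagrangian with
a Chern-Simons term, whose scalar masses are arbitrary subject to one
supertrace sum rule. The construction lifts to $D=4$, where it gives
finite fermion masses of both chiralities and includes the $N=1^*$ theory.
\end{abstract}

\tableofcontents

\section{Introduction}

Twistor string theory \cite{Witten,Berkovits} places the amplitudes of
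$N=4$ super Yang-Mills theory on holomorphic curves in $\CP^{3|4}$. Its
gauge theory content is captured by the twistor action \cite{Mason,BMS},
which is the sum of a holomorphic Chern-Simons term and an integral of
$\log\det\bar\partial_{\cA}$ over lines. Both constructions have $D=3$
versions on Hitchin's mini-twistor space $T\CP^1$ \cite{Hitchin}. The
string theory was proposed by Chiou, Ganor, Hong, Kim and Mitra
\cite{CGHKM}. The Chern-Simons term was studied by Popov, S\"amann and
Wolf \cite{PSW}, and the full massless action was found by Adamo, Skinner
and Williams \cite{ASW}.

The central proposal of \cite{CGHKM} is that masses are backgrounds. The
eight fermions of the $D=3$ theory admit $36$ mass terms, which decompose
under $SU(4)\subset\Spin(7)$ as
\[
\rep{35}+\rep{1}=(\rep{15}+\rep{10}+\overline{\rep{10}})+\rep{1}.
\]
For the $\rep{15}$, that paper gave a finite deformation of super
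mini-twistor space and conjectured that it describes the massive theory.
The $\rep{10}$ and $\overline{\rep{10}}$ were treated infinitesimally.
The singlet was left open, because its natural candidate does not
preserve the holomorphic volume form.

Later work addressed parts of this picture. The proposal for the
$\rep{15}$ was established in the Bogomolny sector in \cite{PSW}. Chiou,
Ganor and Kim \cite{CGK} matched four-particle amplitudes with a mass in
the $\rep{10}$ alone to curves in a deformed $\CP^{3|4}$. Masses from
R-symmetry twists have been incorporated in ambitwistor strings
\cite{AGM}, and free topologically massive fields have a mini-twistor
transform \cite{Cotton}. One can also insert a mass term by hand, as an
additional nonlocal operator \cite{BS,Schwinn}, but this does not
identify a background. We know of no earlier background that realizes
the singlet, or finite masses of both chiralities.

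In this paper we find backgrounds for all $36$ masses at once, with no
expansion in the masses. We show that the resulting action is gauge
invariant and compute its spacetime form exactly. The answer,
equation \eqref{main}, is $N=8$ super Yang-Mills theory with an arbitrary
fermion mass matrix $\cM$, together with cubic scalar and Chern-Simons
couplings that are linear in $\cM$. The scalar mass matrix is arbitrary
subject to the vanishing of the supertrace of the squared masses. This is
a family with $36+27$ parameters. Spacetime Lagrangians of this type are
familiar from branes in flux \cite{Myers,PS}; what is new is their
twistor description. We also obtain the finite $D=4$ masses that were
asked for in \cite{CGHKM}.

The construction rests on two observations. First, super mini-twistor
space has a Calabi-Yau deformation in which the fiber coordinate is
shifted by the product of the four odd coordinates. It generates the
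Chern-Simons term. Second, the two terms of the action need not be
separately gauge invariant. The anomaly of the determinant was discussed
in \cite{BW}, and it was shown in \cite{BMS} to disappear in the flat
background after integration over the odd moduli. In our backgrounds it
survives, and it has exactly the form needed to cancel the variation of
the Chern-Simons term. Related ideas are the use of almost complex
structures for off-shell backgrounds \cite{MS}, and the cancellation of
one-loop anomalies by nonlocal terms \cite{Costello}. That the
$\overline{\rep{10}}$ should appear as a weight on curves was anticipated
in \cite{BW,CGK}.

Our statements concern classical actions, regarded as formal power series
in complex fields, and we drop boundary terms at spatial infinity. By
equivalence we mean that one action is obtained from the other by partial
gauge fixing and elimination of auxiliary fields. In particular, the two
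have the same tree amplitudes. We do not construct a worldsheet theory.

The plan is as follows. In \S\ref{sec:space} we define the deformed
geometry. In \S\ref{sec:action} we write the action and cancel its
anomalies. In \S\ref{sec:mass} we reduce it to spacetime and lift the
result to $D=4$. Open questions are discussed in \S\ref{sec:concl}, and
the integrals over odd moduli are collected in Appendix~\ref{app}.

\section{Deformed mini-twistor space}\label{sec:space}

\subsection{Harmonic coordinates}

We work on the correspondence space $\R^3\times\CP^1$ with four odd
coordinates $\theta^A$, and use the harmonic notation of \cite{GIOS,CS}.
A point of $\CP^1$ is represented by an $SU(2)$ matrix with columns
$u^\pm_\alpha$, and $\int du\,1=1$. The derivatives $D^{\pm\pm}$ obey
\[
D^{\pm\pm}u^\mp=u^\pm,\qquad D^{\pm\pm}u^\pm=0,\qquad
[D^{++},D^{--}]=D^0 .
\]
The charge $Q=D^0+\theta^A\partial_A$ is $\pm1$ on $u^\pm$ and $+1$ on
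$\theta^A$. A function of $u$ of charge $q$ contains the spins
$j\ge|q|/2$. On such functions, $D^{++}$ is surjective for $q\ge-1$ and
injective for $q\le-1$. Its kernel for $q\geq0$ has spin $q/2$, and its
cokernel for $q\le-2$ has spin $-q/2-1$.

Let $n(u)$ be the unit vector that corresponds to $u$, and put
$e^\pm=D^{\pm\pm}n$. Then $D^{\pm\pm}e^\mp=2n$ and $e^+\cdot e^-=-2$. We
orient $\R^3$ so that $n\times e^\pm=\pm ie^\pm$. For a vector $X$,
including the gradient $\partial$, we write $X^{+-}=n\cdot X$ and
$X^{\pm\pm}=e^\pm\cdot X$. Thus
\begin{equation}\label{vecint}
\int du\,n_in_j=\tfrac13\delta_{ij},\qquad
\int du\,e^+_ie^-_j=-\tfrac23\delta_{ij},\qquad
\int du\,e^+_ie^-_jn_k=-\tfrac i3\epsilon_{ijk}.
\end{equation}
A spinor $p$ has components $p^\pm$ along $u^\pm$. We define
$\langle p,q\rangle=p^+q^--p^-q^+$ and
$(\slashed Xq)^+=X^{+-}q^+-X^{++}q^-$, so that $\slashed X^2=X\cdot X$ and
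\begin{equation}\label{spinint}
\int du\,p^+q^-=\tfrac12\langle p,q\rangle,\qquad
\int du\,(p^-X^{++}q^--p^+X^{+-}q^-)=\tfrac12\langle p,\slashed Xq\rangle .
\end{equation}

We will need one Green's function \cite{GIOS}. Write a second point as
$u'^+=\alpha u^++\beta u^-$. If $k$ has charge zero, then
\begin{equation}\label{green}
D^{--}k(u)=\int du'\,\beta^{-2}\,(D^{++}k)(u').
\end{equation}
Since $u'^-=-\bar\beta u^++\bar\alpha u^-$, and the averages of
$|\beta|^2$ and $|\beta|^4$ are $\frac12$ and $\frac13$, we have
\begin{equation}\label{beta}
\int du'\,\beta\,p^-(u')=-\tfrac12p^+(u),\qquad
\int du'\,\beta^2e^-(u')=\tfrac13e^+(u).
\end{equation}
Finally, we set
\[
\omega=\theta^1\theta^2\theta^3\theta^4,\qquad
\tth_A=\tfrac16\epsilon_{ABCD}\theta^B\theta^C\theta^D,\qquad
\theta^A\tth_B=\delta^A_B\,\omega,\qquad \int d^4\theta\,\omega=1 .
\]

\subsection{The deformation}

Functions on undeformed mini-twistor space are those annihilated by
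$D^{++}$, $\partial^{+-}$ and $\partial^{++}$. We deform these three
vector fields. Let ${M^A}_B$ be any $4\times4$ matrix, with trace $t$.
Let $m^{AB}$ be symmetric, and let $\kappa,\sigma$ be numbers. Define
\[
\hat M={M^A}_B\theta^B\partial_A,\qquad
v_m=m^{AB}\tth_B\partial_A,\qquad
Lm=tm-Mm-mM^T .
\]
From $\hat M\omega=t\omega$ and $\hat M\tth=(t-M^T)\tth$ we get
$[\hat M,v_m]=v_{Lm}$. Because $m$ is symmetric, $v_m$ annihilates every
monomial in $\theta$ except the linear ones. Our vector fields are
\begin{equation}\label{V}
\begin{aligned}
V_1&=D^{++}+v_m+\omega(\kappa\partial^{--}+\sigma D^{--}),\\
V_2&=\partial^{+-}+\hat M,\\
V_3&=[V_1,V_2]=\partial^{++}-v_{Lm}
+\omega\bigl((\sigma-\kappa t)\partial^{--}-\sigma tD^{--}\bigr).
\end{aligned}
\end{equation}
They commute with translations and rotations of $\R^3$. Products of five
$\theta$'s vanish, so the remaining brackets are simple:
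\begin{equation}\label{brackets}
\begin{aligned}
{}[V_1,V_3]&=\omega(fV_2-\sigma tQ),\qquad f:=4\sigma-2\kappa t,\\
R:=[V_2,V_3]&=-v_{L^2m}
+t\omega\bigl((2\sigma-\kappa t)\partial^{--}-\sigma tD^{--}\bigr).
\end{aligned}
\end{equation}
With the measure $d\mu=d^3x\,du\,d^4\theta$, the fields $V_1$ and $V_3$
can be integrated by parts freely. For $V_2$ we have instead
\begin{equation}\label{div}
\int d\mu\,V_2(\cdots)=t\int d\mu\,(\cdots).
\end{equation}

\subsection{Holomorphic backgrounds and the singlet}

The measure is preserved if and only if $t=0$. In that case,
\eqref{brackets} shows that the distribution is integrable if and only if
$L^2m=0$. For hermitian $M$ this forces $Lm=0$. So, within this family, a
Calabi-Yau background combines the $\rep{15}$ with the $\rep{10}$ only
when $m$ is invariant under the twist.

Let us find the transition functions for $t=\sigma=0$ and $Lm=0$. On the
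patch $u^+_i\ne0$ put $\zeta_i=u^-_i/u^+_i$, so that $D^{++}\zeta_i=1$.
Then $V_1$ and $V_2$ annihilate $u^+$ and
\[
w_i=x^{++}+2\kappa\zeta_i\omega,\qquad
\theta_i=e^{-(x^{+-}-\zeta_ix^{++})M}(\theta-\zeta_im\tth).
\]
On the overlap, $\zeta_2-\zeta_1=1/(u_1^+u_2^+)$. In the affine
coordinates $z=u_2^+/u_1^+$, $w=w_1/(u_1^+)^2$, $\theta=\theta_1/u_1^+$
and $w'=-w_2/(u_2^+)^2$, $\theta'=\theta_2/u_2^+$, we obtain
\begin{equation}\label{transition}
\boxed{\;z'=\frac1z,\qquad
w'=-\frac1{z^2}\Bigl(w+\frac{2\kappa\,\omega}{z}\Bigr),\qquad
\theta'=\frac1z\,e^{wM/z}\Bigl(\theta-\frac{m\tth}{z}\Bigr).\;}
\end{equation}
Up to normalization, $M$ alone gives the space of \cite{CGHKM}, and $m$
alone gives the reduction of the space of \cite{CGK}. The term with
$\kappa$ is new. It is an $SU(4)$ singlet and preserves
$dz\,dw\,d^4\theta$. We will see that it is the source of the singlet mass.

From now on we impose no conditions on $M,m,\kappa,\sigma$ other than the
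one that gauge invariance will require.

\section{The mini-twistor action}\label{sec:action}

\subsection{The Chern-Simons term}

Let $\cA,\cB,\cC$ be even superfields of charges $2,0,2$, valued in the
gauge algebra, whose invariant trace is $\tr$. They are the components of
a connection along $V_1,V_2,V_3$:
\[
\cD_1=V_1+\ad\cA,\qquad \cD_2=V_2+\ad\cB,\qquad \cD_3=V_3+\ad\cC .
\]
A gauge parameter $\Lambda$ of charge zero acts by
$\delta(\cA,\cB,\cC)=(\cD_1\Lambda,\cD_2\Lambda,\cD_3\Lambda)$. The
curvatures are
\begin{align*}
F_{12}&=V_1\cB-V_2\cA+[\cA,\cB]-\cC,\\
F_{13}&=V_1\cC-V_3\cA+[\cA,\cC]-f\omega\cB,\\
F_{23}&=V_2\cC-V_3\cB+[\cB,\cC].
\end{align*}
By \eqref{brackets}, the Jacobi identity for the $\cD_i$ reads
\begin{equation}\label{bianchi}
\cD_1F_{23}-\cD_2F_{13}+\cD_3F_{12}=R\cA+ft\,\omega\cB .
\end{equation}
The local part of the action is
\begin{equation}\label{S0}
S_0=\int d\mu\,\tr\Bigl(\cC\bigl(V_1\cB-V_2\cA+[\cA,\cB]\bigr)
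-\tfrac12\cC^2+\cB V_3\cA+\tfrac12f\omega\cB^2\Bigr).
\end{equation}
At zero mass this is the partially holomorphic Chern-Simons action of
\cite{PSW}. Using \eqref{div}, its general variation is
\[
\delta S_0=\int d\mu\,\tr\bigl(\delta\cC\,F_{12}-\delta\cB\,F_{13}
+\delta\cA\,(F_{23}-t\cC)\bigr).
\]
For a gauge transformation we integrate by parts and use \eqref{bianchi}:
\[
\delta S_0=\int d\mu\,\tr\Lambda
\bigl(-R\cA-ft\omega\cB+t(\cD_1\cC-F_{13})\bigr)
=\int d\mu\,\tr\Lambda\,(tV_3-R)\cA .
\]
Substituting \eqref{V} and \eqref{brackets}, we find
\begin{equation}\label{dS0}
\delta S_0=\int d\mu\,\tr\Lambda
\Bigl(t(\partial^{++}-\sigma\omega\partial^{--})+v_{L(L-t)m}\Bigr)\cA .
\end{equation}
Only $\cA$ appears here, and it appears linearly. This is what makes a
cancellation against a two-dimensional anomaly possible.

\subsection{Curves and their determinants}

Consider the spheres $u\mapsto(x+\xi(u),u,\Theta(u))$ to which $V_1$ is
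tangent. On such a sphere $V_1$ restricts to
\[
\bar\partial=D^{++}+bD^{--},\qquad b=\sigma\,\omega(\Theta),
\]
and the tangency conditions are
\begin{equation}\label{curves}
\bar\partial\Theta^A=m^{AB}\tilde\Theta_B,\qquad
\bar\partial\xi=\kappa\,\omega(\Theta)\,e^- .
\end{equation}
We require $\int du\,\xi=0$, and we call the spin-$\frac12$ part of
$\Theta^A$ by the name $\vth^{+A}$. The spinors $\vth^A_\alpha$ are eight
odd moduli. Since $D^{++}$ is surjective on charges $0$ and $1$,
equations \eqref{curves} have a unique solution, found by iterating in
the degree in $\vth$. It is a polynomial in $\vth$, it is independent of
$x$, and it is covariant under rotations and under $SL(4)$. In a
holomorphic background these spheres project to holomorphic curves.

Let $\sA$ be the restriction of $\cA$ to a curve. Solve
$\bar\partial h=h\sA$ as a power series in $\sA$, and set
$J=h^{-1}D^{--}h$. The solution $h$ is unique up to a constant left
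factor, which drops out of $J$. We define the chiral determinant $\Gamma$
in the manner of \cite{Zupnik,CS}, by
\begin{equation}\label{Gamma}
\delta\Gamma=\int du\,\tr(\delta\sA\,J),\qquad \Gamma[0]=0 .
\end{equation}
To see that this is integrable, put $s=\delta h\,h^{-1}$. Then
$\delta\sA=h^{-1}(\bar\partial s)h$ and $\delta J=h^{-1}(D^{--}s)h$, and
$\int du\,\tr(\bar\partial s_1\,D^{--}s_2)$ is symmetric in $s_1,s_2$.

The identity $[D^{++},D^{--}]h=0$ gives
\begin{equation}\label{flat}
D^{++}J+D^{--}(bJ)+[\sA,J]=D^{--}\sA .
\end{equation}
Hence a gauge transformation changes $\Gamma$ by
\begin{equation}\label{anomaly}
\delta\Gamma=-\int du\,\tr\bigl(\Lambda\,D^{--}\sA\bigr),
\end{equation}
where $\Lambda$ is also restricted to the curve.

We integrate $\Gamma$ over the moduli with a rotation invariant weight
\begin{equation}\label{W}
W=1+W_2+W_4+W_6+W_8,\qquad W_2=\bar m_{AB}\vth^{+A}\vth^{-B},
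\end{equation}
where $W_k$ has degree $k$ in $\vth$. The invariants of degree $2k$ form
the irreducible representation of $SL(4)$ with $k$ rows of length two.
Thus $W_2,W_4,W_6$ have $10,20,10$ components. The symmetric matrix
$\bar m$ is independent of $m$. With $d^8\vth=d^4\vth^+d^4\vth^-$ and
$\gamma=g_{\rm YM}^2\neq0$, the full action is
\begin{equation}\label{S}
\boxed{\;S=S_0+\gamma\int d^3x\,d^8\vth\;W\,\Gamma .\;}
\end{equation}

\subsection{Cancellation of anomalies}

On a curve, the chain rule gives
\[
D^{--}\sA=D^{--}\cA+(D^{--}\Theta^A)\partial_A\cA
+(D^{--}\xi)\cdot\partial\cA .
\]
We insert this into \eqref{anomaly} and shift $x\to x-\xi$. Write
$\av{\cdots}=\int d^8\vth\,W(\cdots)$. The anomaly is then determined by
the moments
\[
\av{P_k},\qquad \av{P_kD^{--}\Theta^A},\qquad \av{P_kD^{--}\xi},
\]
where $P_k$ is a monomial of degree $k\le4$ in $\Theta$.

The first two moments are rotation invariant functions of $u$, with
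charges $k$ and $k-1$. They vanish unless the charge is zero. This leaves
$\av{1}$ and
\[
Y^{AB}:=\av{\Theta^BD^{--}\Theta^A}.
\]
The matrix $Y$ is symmetric, since
$Y^{AB}-Y^{BA}=D^{--}\av{\Theta^B\Theta^A}=0$.

The third moment is a covariant vector of charge $k-2$. It vanishes for
odd $k$, and it is a multiple of $e^+,n,e^-$ for $k=4,2,0$. We take these
three cases in turn.

For $k=4$ only leading terms contribute, because $\xi$ starts at degree
four, with $D^{++}\xi=\kappa\,\omega(\vth^+)e^-+\cdots$. We have
$\int d^8\vth\,\omega(\vth^+(u))\,\omega(\vth^+(u'))=\beta^4$, so
\eqref{green} and \eqref{beta} give
\[
\av{\omega(\Theta)D^{--}\xi}=\kappa\int du'\beta^2e^-(u')
=\tfrac13\kappa\,e^+ .
\]
For $k=2$, counting degrees shows that the moment is linear in $\kappa m$
and $\kappa\bar m$. It is antisymmetric in its two $SL(4)$ indices, so it
vanishes. For $k=0$, write $\av{\xi}=y\,n$ and apply $D^{++}$. By
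\eqref{curves},
\[
y\,e^+=\kappa\av{\omega(\Theta)}e^--\sigma\av{\omega(\Theta)D^{--}\xi}
=-\tfrac13\sigma\kappa\,e^+ .
\]
Therefore $\av{D^{--}\xi}=-\frac13\sigma\kappa\,e^-$.

Collecting these moments, the second term of \eqref{S} varies by
\[
-\gamma\int d\mu\,\tr\Lambda\Bigl(
\tfrac13\kappa(\partial^{++}-\sigma\omega\partial^{--})
+v_Y+\av{1}\,\omega D^{--}\Bigr)\cA .
\]
Comparing with \eqref{dS0}, we conclude that \emph{$S$ is gauge invariant
if and only if}
\begin{equation}\label{cancel}
\boxed{\;t=\tfrac13\gamma\kappa,\qquad \gamma\,Y=L(L-t)m,\qquad W_8=0 .\;}
\end{equation}

These conditions can always be met. The matrix $Y^{AB}$ equals
$\int d^8\vth\,W_6\,\vth^{+B}\vth^{-A}$ plus terms independent of $W_6$.
The Berezin pairing between invariants of degrees six and two is
nondegenerate, so the second condition determines $W_6$ uniquely. The
parameters $M,m,\bar m,\sigma,W_4$ remain free.

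The first condition resolves the difficulty with the singlet in
\cite{CGHKM}. The trace of $M$ does violate the Calabi-Yau condition, but
the violation is cancelled by the anomaly that $\kappa$ induces on the
curves. At fixed $\kappa$, the trace is a correction of order
$g_{\rm YM}^2$ to the geometry \eqref{transition}.

\section{Mass terms}\label{sec:mass}

We now assume \eqref{cancel} and reduce $S$ to spacetime, following the
method of \cite{BMS,ASW}.

\subsection{Harmonic gauge}

The operator $V_1$ is $D^{++}$ plus terms that raise the degree in
$\theta$. Working upwards in this degree, and order by order in the
fields, we can therefore gauge away everything in $\cA$ except the
cokernel of $D^{++}$:
\begin{equation}\label{gauge}
\cA=\phi+\tth_A\psi^{A-}+\omega G^{--},\qquad
\phi=\tfrac12\phi_{AB}\theta^A\theta^B .
\end{equation}
Here $\phi_{AB}$, $\psi^A$ and $G$ are scalars, spinors and a vector on
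$\R^3$. The remaining gauge transformations are $\Lambda=c(x)$, under
which $\delta G=\kappa\,\partial c+[G,c]$. We will use the notation
\[
\phi^{AB}=\tfrac12\epsilon^{ABCD}\phi_{CD},\qquad
(\phi,\phi')=\int d^4\theta\,\phi\phi'=\tfrac12\phi^{AB}\phi'_{AB}.
\]

\subsection{The local contribution}

The fields $\cB$ and $\cC$ appear only in $S_0$. The equation for $\cC$
sets it equal to $E:=V_1\cB-V_2\cA+[\cA,\cB]$. In the gauge \eqref{gauge}
we have $V_3\cA=\partial^{++}\cA$, and so
\[
S_0=\int d\mu\,\tr\bigl(\tfrac12E^2+\cB\,\partial^{++}\cA
+\tfrac12f\omega\cB^2\bigr).
\]
Let subscripts denote the degree in $\theta$, and put
$\mathcal P=V_2+\ad\cB_0$. Then
\begin{align*}
E_0&=D^{++}\cB_0,\qquad E_1=D^{++}\cB_1,\qquad
E_2=D^{++}\cB_2-\mathcal P\cA_2,\\
E_3&=D^{++}\cB_3+v_m\cB_1-\mathcal P\cA_3+[\cA_2,\cB_1],\\
E_4&=D^{++}\cB_4+\omega(\kappa\partial^{--}+\sigma D^{--})\cB_0
-\mathcal P\cA_4+[\cA_2,\cB_2]+[\cA_3,\cB_1].
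\end{align*}
The fields $\cB_4$ and $\cB_3$ are Lagrange multipliers. They impose
$(D^{++})^2\cB_0=(D^{++})^2\cB_1=0$, whose solutions are
\[
\cB_0=\Phi+a^{+-},\qquad \cB_1=\bar\psi^-_A\theta^A .
\]
The vector $a$ is the spacetime gauge field, with covariant derivative
$\nabla$ and curvature $F$, and $\Phi$ is the seventh scalar. We now have
$E_0=a^{++}$ and $\mathcal P=\nabla^{+-}+N$, where $N=\hat M+\ad\Phi$.
The action splits into three parts.

The scalar part is $\frac12E_2^2+\cB_2\nabla^{++}\phi$. Only the spin-one
part $\cB_2=\rho^{--}$ has a source. By \eqref{vecint}, the integral over
$u$ gives
\[
\tfrac16(2\rho-\nabla\phi)^2+\tfrac12(N\phi)^2-\tfrac23\rho\cdot\nabla\phi .
\]
This is stationary at $\rho=\nabla\phi$, and leaves
\begin{equation}\label{Ls}
\mathcal L_s=\tr\bigl(-\tfrac12(\nabla_i\phi,\nabla_i\phi)
+\tfrac12(N\phi,N\phi)\bigr).
\end{equation}

The fermionic part is $E_1E_3+\cB_1\nabla^{++}\cA_3$. By \eqref{spinint},
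it gives
\begin{equation}\label{Lf}
\mathcal L_f=\tfrac12\tr\bigl\langle\bar\psi_A,\,
\bigl((\slashed\nabla+M-t-\ad\Phi)\psi\bigr)^A
-(m^{AB}+\ad\phi^{AB})\bar\psi_B\bigr\rangle .
\end{equation}

The remaining terms are
\[
a^{++}\bigl(\kappa\partial^{--}\cB_0+\sigma a^{--}\bigr)
+G^{--}\bigl(i(*F)^{++}-\nabla^{++}\Phi-ta^{++}\bigr)+\tfrac12f\cB_0^2,
\]
where we integrated by parts and used $n_ie^+_jF_{ij}=i(*F)^{++}$. They
integrate to
\begin{equation}\label{Lg}
\begin{split}
\mathcal L_g=\tr\Bigl(&-\tfrac23G\cdot(i{*F}-\nabla\Phi-ta)
-\tfrac23\kappa\,a\cdot\partial\Phi
-\tfrac i3\kappa\,\epsilon_{ijk}a_i\partial_ja_k\\
&+(2\sigma-\kappa t)\Phi^2-\tfrac13\kappa t\,a\cdot a\Bigr).
\end{split}
\end{equation}

\subsection{The contribution of the curves}

In the gauge \eqref{gauge}, $\sA$ starts at degree two in $\vth$, so
$\Gamma$ starts at degree four. Hence $W_6$ drops out, and only finitely
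many terms survive. They are computed in Appendix~\ref{app}. Define
\[
{U^A}_B=[\phi^{AC},\phi_{CB}],\qquad
T^{AB}=\tr\phi^{AC}\phi_{CD}\phi^{DB},\qquad
\bar T_{AB}=\tr\phi_{AC}\phi^{CD}\phi_{DB}.
\]
With $m\cdot\bar m=m^{AB}\bar m_{AB}$, the result is
\begin{equation}\label{line}
\begin{split}
\int d^8\vth\,W\Gamma={}&\tr\Bigl(-\tfrac19G\cdot G
+\tfrac18\bigl\langle\psi^A,(\bar m_{AB}-\ad\phi_{AB})\psi^B\bigr\rangle
+\tfrac1{16}{U^A}_B{U^B}_A\Bigr)\\
&+\tfrac13\bigl(m^{AB}\bar T_{AB}-\bar m_{AB}T^{AB}\bigr)
+\tr\Bigl(\tfrac16(\sigma+m\cdot\bar m)(\phi,\phi)
+(\phi,\mathsf k\phi)\Bigr).
\end{split}
\end{equation}
Here $\mathsf k$ is a traceless symmetric operator on the six scalars.
Every such operator arises from exactly one choice of $W_4$.

Now add $-\frac\gamma9\tr G\cdot G$ to \eqref{Lg}, and substitute
$G=H+\kappa a$, so that $H$ is gauge covariant. The coefficients of
$H\cdot a$ and $a\cdot a$ become
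\[
\tfrac23t-\tfrac29\gamma\kappa,\qquad
\tfrac13\kappa t-\tfrac19\gamma\kappa^2 .
\]
Both vanish by \eqref{cancel}, which is an independent check of the
anomaly coefficient. The terms $a\cdot\partial\Phi$ cancel as well. What
remains is
\[
\tr\Bigl(-\tfrac23H\cdot(i{*F}-\nabla\Phi)-\tfrac\gamma9H\cdot H
+(2\sigma-\kappa t)\Phi^2\Bigr)-i\kappa\,{\rm CS},
\]
where ${\rm CS}=\epsilon_{ijk}\tr(a_i\partial_ja_k+\frac23a_ia_ja_k)$.
Eliminating $H$ and dropping a total derivative gives
\begin{equation}\label{Lg2}
\frac1\gamma\Bigl[\tr\bigl(-(*F)^2+(\nabla\Phi)^2
+(2\gamma\sigma-3t^2)\Phi^2\bigr)-3it\,{\rm CS}\Bigr].
\end{equation}

\subsection{$\Spin(7)$ R-symmetry}

Only $SU(4)$ has been manifest so far. To exhibit $\Spin(7)$, combine the
fermions into $\Psi=(\psi^A,\bar\psi_A)$, with the symmetric pairing
$\eta$ that contracts $\psi^A$ with $\bar\psi_A$. Define the $8\times8$
matrices
\begin{equation}\label{dictionary}
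X=\begin{pmatrix}-\Phi&-2\phi^{AB}\\[2pt]
-\frac\gamma2\phi_{AB}&\Phi\end{pmatrix},\qquad
\cM=\begin{pmatrix}M-t&-2m\\[2pt]
\frac\gamma2\bar m&M^T-t\end{pmatrix},
\end{equation}
and denote the trace on them by $\Tr$. The matrix $\eta X$ is
antisymmetric, and $\eta\cM$ is symmetric. For commuting entries,
$X^2=\Phi^2-\frac\gamma2(\phi,\phi)$. We can therefore write
$X=X_I\Gamma^I$, where the $\Gamma^I$ are $so(7)$ Dirac matrices and
$X_7=\Phi$.

The fermion terms in \eqref{Lf} and \eqref{line} add up to
$\frac14\tr\langle\Psi,\eta(\slashed\nabla+\ad X+\cM)\Psi\rangle$. For the
quartic term, note that at $\Phi=0$ the upper left block of
$\frac12[X_I,X_J]\Gamma^{IJ}$ is $\frac\gamma2U$. Squaring and taking the
trace gives
\[
\tfrac{\gamma^2}{16}\tr{U^A}_B{U^B}_A
=-\tfrac12\sum_{I,J\le6}\tr[X_I,X_J]^2 .
\]
The terms with $I$ or $J$ equal to $7$ are supplied by \eqref{Ls}. For
the cubic terms, multiplying out the blocks in \eqref{dictionary} gives
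\[
\tr\Tr(\cM X^3)=-3\gamma\,{M^B}_A\tr\bigl(\Phi\,{U^A}_B\bigr)
+\gamma^2\bigl(m^{AB}\bar T_{AB}-\bar m_{AB}T^{AB}\bigr).
\]
The first term equals $3\gamma\tr(\hat M\phi,[\Phi,\phi])$. Thus the cubic
terms of \eqref{Ls} and \eqref{line} sum to
$\frac1{3\gamma}\tr\Tr(\cM X^3)$. Finally, $\Tr\cM=-6t$.

We have shown that \emph{the action \eqref{S}, subject to \eqref{cancel},
is classically equivalent to $\int d^3x\,\mathcal L$, where}
\begin{equation}\label{main}
\boxed{\begin{aligned}
\gamma\mathcal L={}&\tr\Bigl(-(*F)^2+(\nabla X_I)^2-\tfrac12[X_I,X_J]^2
+\tfrac\gamma4\bigl\langle\Psi,\eta(\slashed\nabla+\ad X)\Psi\bigr\rangle\Bigr)\\
&+\tr\Bigl(\tfrac\gamma4\langle\Psi,\eta\cM\Psi\rangle
+\tfrac13\Tr(\cM X^3)+K_{IJ}X_IX_J\Bigr)
+\tfrac i2(\Tr\cM)\,{\rm CS}.
\end{aligned}}
\end{equation}
The first line is the $N=8$ Lagrangian, in which the usual real scalars
are $-iX_I$ and $\tr$ is negative definite. The masses of the fermions
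are the eigenvalues of $\cM$. The gauge field has topological mass
$\frac12\Tr\cM$, up to sign. The matrix $K$ of squared scalar masses is
block diagonal:
\begin{equation}\label{K}
K_{77}=2\gamma\sigma-3t^2,\qquad
K\big|_{\phi}=\hat M(\hat M-t)-\tfrac\gamma3(\sigma+m\cdot\bar m)
-2\gamma\mathsf k .
\end{equation}
On the six scalars, the trace of $\hat M(\hat M-t)$ is
$2{(M^2)^A}_A-2t^2$. Also,
$\Tr\cM^2=2{(M^2)^A}_A+4t^2-2\gamma\,m\cdot\bar m$. Hence
\begin{equation}\label{sumrule}
K_{II}+\bigl(\tfrac12\Tr\cM\bigr)^2=\Tr\cM^2 .
\end{equation}
Each scalar, each fermion and the gauge field carries one degree of
freedom, so this says that the supertrace of the squared masses vanishes.

Conversely, \emph{every Lagrangian \eqref{main} with $\eta\cM$ symmetric,
and with $K$ real symmetric and obeying \eqref{sumrule}, arises in this
way.} The form of \eqref{main} is $\Spin(7)$ covariant, and $\Spin(7)$
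acts transitively on unit vectors in $\R^7$. We may therefore assume that
the seventh direction is an eigenvector of $K$. The blocks of $\cM$ then
determine $M,m,\bar m$, since the map $M\mapsto M-t$ is invertible. Next,
$K_{77}$ determines $\sigma$, and the traceless part of $K|_\phi$
determines $W_4$. The trace of $K|_\phi$ comes out correctly by
\eqref{sumrule}. Finally, \eqref{cancel} determines $\kappa$, $W_6$ and
$W_8$. The dictionary is summarized in Table~\ref{tab}.

For example, the singlet mass $\cM=\mu\cdot1$ is obtained from
\[
M=-\tfrac13\mu\cdot1,\qquad \kappa=-4\mu/\gamma,\qquad m=\bar m=0 .
\]

\begin{table}[t]
\centering
\begin{tabular}{|l|c|l|}
\hline\hline
Spacetime term & $SU(4)$ & Mini-twistor datum\\
\hline
$\bar\psi_A\psi^B$ & $\rep{15}$ & traceless part of $M$\\
$\bar\psi_A\bar\psi_B$ & $\rep{10}$ & $m$\\
$\psi^A\psi^B$ & $\overline{\rep{10}}$ & $W_2$\\
$\bar\psi_A\psi^A$ and Chern-Simons & $\rep{1}$
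  & $\kappa$, with $t=\gamma\kappa/3$\\
traceless masses of the six $\phi_{AB}$ & $\rep{20'}$ & $W_4$\\
mass of $\Phi$ & $\rep{1}$ & $\sigma$\\
\hline\hline
\end{tabular}
\caption{The mass terms and the background data that produce them. All
of them can be finite simultaneously.}
\label{tab}
\end{table}

\subsection{Lifting to $D=4$}

Set $\kappa=\sigma=0$, let the fields depend on a fourth coordinate
$x_4$, and replace $\hat M$ by $i\partial_4$. The fields \eqref{V} now
define the deformed $D=4$ twistor space of \cite{CGK}. The operator
$i\partial_4$ commutes with $V_1$ and can be integrated by parts. So
\S\ref{sec:action} applies with $t=0$ and $L=0$, and gauge invariance
requires $Y=0$ and $W_8=0$.

In the reduction to spacetime we put $\Phi=ia_4$. Then $N$ becomes
$i\nabla_4$. The term $-E_0\mathcal P\cA_4$ supplies an extra
$iG^{--}\partial_4a^{++}$, which completes $\nabla_i\Phi$ to $iF_{i4}$.
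Nothing else changes, and the discarded total derivative is now
$\tr F\wedge F$. We obtain $N=4$ super Yang-Mills theory with independent
finite masses $m$ and $\bar m$, the cubic couplings of \eqref{main}, and
any $6\times6$ scalar mass matrix with $K_{II}=\Tr\cM^2$.

As a check, take $m={\rm diag}(m_1,m_2,m_3,0)$ and likewise for $\bar m$.
Put $Z_i=\phi_{i4}$ and $\bar Z_i=\phi^{i4}$, and give them the squared
masses $-\gamma m_i\bar m_i$, as the sum rule allows. Let
$f_1=[Z_2,Z_3]$ and $\bar f_1=[\bar Z_2,\bar Z_3]$, and cyclically. Then
$\bar T_{11}=3\tr Z_1\bar f_1$ and $T^{11}=3\tr\bar Z_1f_1$, and by the
Jacobi identity the potential is
\[
-\gamma\sum_i\tr(f_i-m_iZ_i)(\bar f_i+\bar m_i\bar Z_i)
+\tfrac\gamma4\tr\Bigl(\sum_i[Z_i,\bar Z_i]\Bigr)^2 .
\]
These are the F-terms and the D-term of the $N=1^*$ theory \cite{PS}.

\section{Conclusions and discussion}\label{sec:concl}

We have extended the mass deformation of \cite{CGHKM} from $15$ fermion
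masses to all $36$, and we have derived the corresponding interacting
spacetime theory. The singlet is produced by the shift of $w$ in
\eqref{transition}, accompanied by a twist of nonzero trace. General
masses in the $\rep{15}$ and the $\rep{10}$ coexist because the weight
$W_6$ compensates for the failure of integrability. Although these
ingredients enter in quite different ways, the spacetime Lagrangian
depends on them $\Spin(7)$ covariantly.

One scalar mass parameter is not free in our construction, namely the
trace of $K$. By \eqref{sumrule}, $K$ can be chosen positive definite
precisely when $\Tr\cM^2>\frac14(\Tr\cM)^2$. In particular, a real singlet
mass with no other fermion masses always comes with a tachyonic scalar.
We do not know a flat background that relaxes the sum rule.

It also remains to understand these backgrounds in string theory. When
$R\ne0$ or $t\ne0$, they are not target spaces of a perturbative B-model.
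Conditions \eqref{cancel} suggest that the deviations are sourced by
D-instantons, since they are proportional to $g_{\rm YM}^2$. It would be
interesting to derive this on the worldsheet, and to find formulas for the
massive amplitudes in terms of connected curves of higher degree.

\appendix
\section{Integrals over the odd moduli}\label{app}

Here we derive \eqref{line}. The fields $\phi,\psi,G$ enter at degrees
$2,3,4$ in $\vth$. Each factor of $m$ or $\bar m$ adds two to the degree,
and each factor of $\kappa$, $\sigma$ or $W_4$ adds four. The total must
be eight. Rotation invariance excludes terms linear in $G$, as well as the
term $\kappa\,\phi\,\partial\phi$. Covariance under $SL(4)$ excludes
$m\psi\psi$. The terms that remain are
\[
GG,\quad \phi\psi\psi,\quad \bar m\psi\psi,\quad \phi^4,\quad
\bar m\phi^3,\quad m\phi^3,\quad
(m\bar m,\ \sigma,\ mm,\ W_4)\,\phi^2 .
\]
Let $J_k$ and $\Gamma_k$ be the parts of order $k$ in $\sA$. By
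\eqref{Gamma}, $\Gamma_k=\frac1k\int du\,\tr\sA J_{k-1}$.

\paragraph{Terms with $G$ or $\psi$.}
For these we may set $\Theta=\vth^+$ and $b=0$. By \eqref{green},
\[
\Gamma_2=\tfrac12\int du\,du'\,\beta^{-2}\tr\sA(u)\sA(u').
\]
Change variables to $\theta=\vth^+(u)$ and $\theta'=\vth^+(u')$, for which
$d^8\vth=\beta^4d^4\theta\,d^4\theta'$. Using \eqref{beta} and
\eqref{vecint}, the $GG$ term is
\[
\tfrac12\int du\,du'\,\beta^2\tr G^{--}(u)G^{--}(u')=-\tfrac19\tr G\cdot G .
\]
Next define
\[
\phi^{\pm\pm}=\tfrac12\phi_{AB}\vth^{\pm A}\vth^{\pm B},\qquad
\phi^{+-}=\tfrac12\phi_{AB}\vth^{+A}\vth^{-B}.
\]
These obey the same relations under $D^{\pm\pm}$ as the components of a
vector. By \eqref{Gamma} and \eqref{flat}, the Yukawa term is
\[
\int du\,\tr\phi^{++}J_2=-\int du\,\tr\phi^{+-}D^{++}J_2
=\int du\,\tr\phi^{+-}[\sA,J_1],
\]
evaluated on $\sA=\tilde\vth^+_A\psi^{A-}$. In this term and in
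$W_2\Gamma_2$ we may replace $\vth^{+A}\vth^{-B}$ by
$\theta^A\theta'^B/\beta$. Their sum is then
\[
\tfrac12\int du\,du'\,\beta\,
\tr\psi^{A-}(u)(\bar m_{AB}-\ad\phi_{AB})\psi^{B-}(u')
=\tfrac18\tr\bigl\langle\psi^A,(\bar m_{AB}-\ad\phi_{AB})\psi^B\bigr\rangle .
\]

\paragraph{Scalar terms on undeformed curves.}
For $\sA=\phi^{++}$ and $b=0$, equation \eqref{flat} gives
\[
J_1=\phi^{--},\qquad J_2=[\phi^{--},\phi^{+-}],\qquad
D^{++}J_3=-[\phi^{++},J_2].
\]
Therefore the integrands of $\Gamma_2,\Gamma_3,\Gamma_4$ can be taken to be
\[
\tfrac12\tr\phi^{++}\phi^{--},\qquad
\tfrac13\tr\phi^{+-}[\phi^{++},\phi^{--}],\qquad
\tfrac14\tr[\phi^{+-},\phi^{++}][\phi^{--},\phi^{+-}].
\]
Using $\int d^4\theta\,\theta^A\theta^B\phi=\phi^{AB}$, we find
\begin{align*}
\int d^8\vth\,\Gamma_4
&=-\tfrac1{16}\tr[\phi_{AB},\phi^{AC}][\phi^{BD},\phi_{CD}]
=\tfrac1{16}\tr{U^A}_B{U^B}_A,\\
\int d^8\vth\,W_2\Gamma_3
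&=-\tfrac16\bar m_{AB}\tr\phi_{CD}[\phi^{AC},\phi^{BD}]
=-\tfrac13\bar m_{AB}T^{AB}.
\end{align*}

\paragraph{Scalar terms from the deformation of the curves.}
To first order in $m$ and $\sigma$, equation \eqref{curves} reads
\[
D^{++}\delta\Theta^A=r^A,\qquad
r^A=m^{AB}\tilde\vth^+_B-\sigma\,\omega(\vth^+)\vth^{-A}.
\]
The source has charge three and is annihilated by $D^{++}$, so
$\delta\Theta=\frac13D^{--}r$. This changes $\sA$ by
$\phi_{AB}\,\delta\Theta^A\vth^{+B}$. Since $D^{--}J_1=D^{--}J_2=0$,
integration by parts gives, through cubic order in $\phi$,
\[
\delta\Gamma=-\tfrac13\int du\,r^A\vth^{-B}\tr\phi_{AB}(J_1+J_2).
\]
There are three contributions to $\int d^8\vth\,W\,\delta\Gamma$:
\begin{align*}
m,\ J_2:&\qquad -\tfrac16m^{AC}\tr\phi_{AB}[\phi^{BE},\phi_{CE}]
=\tfrac13m^{AB}\bar T_{AB},\\
m,\ W_2,\ J_1:&\qquad
\tfrac13\tr\bigl(\phi,\widehat{m\bar m}\,\phi\bigr)
=\tfrac16\,m\cdot\bar m\,\tr(\phi,\phi),\\
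\sigma,\ J_1:&\qquad \tfrac23\sigma\tr(\phi,\phi).
\end{align*}
In the second line, $\widehat{m\bar m}$ is built from the matrix
$m\bar m$ as $\hat M$ is from $M$, and we used \eqref{div}.

The parameter $\sigma$ also enters through $b$. At first order in $\sA$
we have $J_1=D^{--}k$ with $\bar\partial k=\phi^{++}$. Hence
$k=\phi^{+-}+\delta k$, where $D^{++}\delta k=-b\,\phi^{--}$, and
\[
\delta\Gamma_2=\tfrac12\int du\,\tr\phi^{++}D^{--}\delta k
=-\tfrac12\int du\,b\,\tr(\phi^{--})^2 .
\]
This contributes $-\frac12\sigma\tr(\phi,\phi)$. The total coefficient of
$\sigma\tr(\phi,\phi)$ is thus $\frac23-\frac12=\frac16$.

\paragraph{Traceless scalar masses.}
Quadratic forms in the six scalars lie in $\rep{1}+\rep{20'}$. The
symmetric square of the $\rep{10}$ contains no singlet, so the
$mm\phi^2$ term is traceless. The map
$W_4\mapsto\int d^8\vth\,W_4\Gamma_2$ is $SL(4)$ equivariant on the
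irreducible $\rep{20'}$. It is nonzero, because $\Gamma_2$ is a nonzero
invariant of degree four (take only $\phi_{12}\ne0$) and the Berezin
pairing on such invariants is nondegenerate. It is therefore an
isomorphism onto the traceless forms. The sum of these two terms is the
term $\tr(\phi,\mathsf k\phi)$ in \eqref{line}, and $\mathsf k$ can be
chosen freely.

\end{document}
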